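# A short proof of the sharp weak rate for spectral Galerkin approximations of SPDEs with nonlinear diffusion coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conus, Jentzen and Kurniawan proved that spectral Galerkin approximations of parabolic stochastic evolution equations with nonlinear diffusion coefficients converge weakly at twice the strong rate. We give a short, self-contained proof of their theorem, including the endpoint that corresponds to space-time white noise. Itô's formula is used once, in finite dimensions. It expresses the error through terms that are linear in the discarded modes, with locally Lipschitz coefficients. One conditional expectation then doubles the rate. The proof uses no mollification, mild Itô formula or Malliavin calculus, and it needs three bounded derivatives instead of four.

## 1. Introduction

### Setting and theorem

Let $H$ and $U$ be separable real Hilbert spaces, let $T>0$, and let $W$ be a cylindrical Wiener process on $U$ over a stochastic basis $(\Omega,\mathcal F,\mathbb P,(\mathcal F_t))$. Let $(e_n)$ be an orthonormal basis of $H$ and let $A$ be the self-adjoint operator with $Ae_n=-\lambda_ne_n$, where $0<\lambda_1\le\lambda_2\le\cdots$. Put $S_t=e^{tA}$.

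For $r\in\mathbb R$, let $H_r$ be the Hilbert space with norm $|v|_r^2=\sum_n\lambda_n^{2r}\langle v,e_n\rangle^2$. Let $P_N$ be the projection onto the span of $e_1,\dots,e_N$, and let $HS$ denote Hilbert–Schmidt operators. A map is of class $C^k_b$ if it is $k$ times continuously Fréchet differentiable and its derivatives of orders $1,\dots,k$ are bounded. The map itself may be unbounded.

Let $X$ be the continuous mild solution of $dX=(AX+F(X))\,dt+B(X)\,dW$ with $X_0=\xi$, that is,

$$X_t=S_t\xi+\int_0^tS_{t-s}F(X_s)\,ds+\int_0^tS_{t-s}B(X_s)\,dW_s.\tag{1}$$

The Galerkin approximation $X^N$ solves (1) with $\xi,F,B$ replaced by $P_N\xi,P_NF,P_NB$. Existence and uniqueness are standard under the hypotheses below.

**Theorem A** (Conus–Jentzen–Kurniawan [7, Theorem 1.1]). *Let $\iota\in[0,\frac14]$, $\gamma\in[0,\frac12]$, $\xi\in H_\iota$, $\varphi\in C^4_b(H_\iota,\mathbb R)$, and*

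$$F\in\bigcap_{r<\iota-\gamma}C^4_b(H_\iota,H_r),\qquad B\in\bigcap_{r<\iota-\gamma/2}C^4_b\big(H_\iota,HS(U,H_r)\big).$$

*For every $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that, for all $N$,*

$$\big|\mathbb E\varphi(X_T)-\mathbb E\varphi(X^N_T)\big|\le C_\varepsilon\,\lambda_N^{-(1-\gamma-\varepsilon)}.$$

The exponent $1-\gamma$ cannot be improved [7, Section 7].

### Previous work

Debussche [10] obtained sharp weak rates for a time discretization under a smoothing condition on $B''$ that essentially forces $B$ to be affine. Andersson and Larsson [2] treated finite elements under a similar restriction. Theorem A removed this restriction for spectral Galerkin approximations.

The proof in [7] mollifies $F$, $B$ and $\xi$, introduces an auxiliary infinite-dimensional process, and justifies Itô's formula for the solution of an infinite-dimensional Kolmogorov equation. It expands the resulting drift and diffusion errors into fourteen terms by the mild Itô formula of [8]. These terms are estimated with bounds on four derivatives of the transition semigroup, imported from [1]. Finally, it proves a strong convergence rate for the mollification and optimizes the mollification parameter.

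This method was extended to time discretizations and Banach spaces in [16, 13]; see [15] for wave equations. Bréhier and Debussche [3] developed a second method, based on Malliavin calculus and discrete two-sided stochastic integrals, for the Euler scheme with $C^3$ Nemytskii coefficients. The recent papers [5, 6, 20] treat other equations with multiplicative trace-class noise, also using Malliavin calculus. I know of no earlier proof of Theorem A in its full generality that avoids the method of [7].

### What is new

The contribution is a short proof of the following estimate, which contains Theorem A.

**Theorem B.** *Let $0\le\sigma\le\theta<1$ with $\sigma<\frac12$. Let $\xi\in L^4(\Omega,\mathcal F_0;H)$ and*

$$F\in C^3_b(H,H_{-\theta}),\qquad B\in C^3_b\big(H,HS(U,H_{-\theta/2})\big),\qquad\varphi\in C^3_b(H,\mathbb R).$$

*There is $C<\infty$ such that, for all $N$ and all $h\in(0,T]$,*

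$$\big|\mathbb E\varphi(X_T)-\mathbb E\varphi(X^N_T)\big|\le C\,\lambda_N^{\theta-\sigma}\big(e^{-\lambda_Nh}+h^{1-\theta}\big).\tag{2}$$

*Proof that Theorem B implies Theorem A.* Take $H_\iota$ as the base space, with orthonormal basis $(\lambda_n^{-\iota}e_n)$. This changes neither $S_t$ nor $P_N$, so we may assume $\iota=0$. Put

$$\delta=\tfrac14\min(\varepsilon,1),\qquad\theta=\gamma+\delta,\qquad\sigma=(1-\delta)\gamma,\qquad h=T(\lambda_1/\lambda_N)^{1-\delta}.$$

The hypotheses of Theorem B hold. Moreover, $\theta-\sigma\le2\delta$, $(1-\delta)(1-\theta)\ge1-\gamma-2\delta$, and $e^{-\lambda_Nh}=\exp(-T\lambda_1^{1-\delta}\lambda_N^\delta)\le C\lambda_N^{-1}$. Since $\lambda_N\ge\lambda_1$ and $4\delta\le\varepsilon$, the right side of (2) is at most $C_\varepsilon\lambda_N^{-(1-\gamma-\varepsilon)}$. ∎

The proof of Theorem B rests on two observations.

1. **The projection $P_NX$ is an ordinary finite-dimensional Itô process.** We insert it into the solution of the Kolmogorov equation of the $N$-th Galerkin system. Nothing has to be regularized, and every error term contains the factor $(1-P_N)X_t$.
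2. **The discarded modes forget their past after a time $h$ slightly larger than $1/\lambda_N$.** Up to negligible terms, $(1-P_N)X_t$ has conditional mean zero given $\mathcal F_{t-h}$ and has size $h^{(1-\theta)/2}$. Its coefficient is $\mathcal F_{t-h}$-measurable up to an error of the same size. The expectation of their product is therefore of order $h^{1-\theta}$.

The individual tools have precedents. Weak error analysis by Kolmogorov equations is classical [19], and Kolmogorov equations of Galerkin systems appear in [15, 5, 20], among others. Freezing a process shortly before the time of interest is familiar from work on densities [12, 11] and from stochastic sewing [18]. For additive noise, a related first-order cancellation is used in [4]. Estimate (9) below is a finite-dimensional form of the estimate in [1], and we prove it in full. No result of [7] or [1] is used.

## 2. Standard facts

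Assume the hypotheses of Theorem B. Fix $N$ and write

$$P=P_N,\qquad Q=1-P,\qquad\lambda=\lambda_N,\qquad G=(F,B).$$

Thus $G\in C^3_b(H,V)$, where $V=H_{-\theta}\times HS(U,H_{-\theta/2})$. We write $|\cdot|$ for the norm of $H$ and for operator norms. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a random variable with values in $\mathbb R$, $H$, $V$ or a factor of $V$.

Constants $C$ may depend on $T$, $\lambda_1$, $\|\xi\|_4$, the exponents involved, the norm of $G(0)$, and the bounds on the derivatives of $G$ and $\varphi$. They never depend on $N$, $h$, $t$ or $x$.

**Spectral bounds.** For $0\le\alpha\le\beta\le1$ and $t>0$, comparison of coefficients gives

$$|S_tv|\le t^{-\alpha}|v|_{-\alpha},\qquad|QS_tv|\le e^{-\lambda t}|v|,\qquad|Pv|_{-\alpha}\le\lambda^{\beta-\alpha}|v|_{-\beta}.\tag{3}$$

**Convolutions.** For a predictable $V$-valued process $\Phi=(f,g)$, put

$$\mathcal I_t(\Phi)=\int_0^tS_{t-s}f_s\,ds+\int_0^tS_{t-s}g_s\,dW_s.$$

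Use the first bound in (3), together with Cauchy–Schwarz for the first integral and the Burkholder–Davis–Gundy inequality [9] for the second. For $2\le p<\infty$ this gives

$$\|\mathcal I_t(\Phi)\|_p^2\le C\int_0^t(t-s)^{-\theta}\|\Phi_s\|_p^2\,ds.\tag{4}$$

**Gronwall's inequality** (cf. [14, Section 7.1]). Let $z\ge0$ be bounded and measurable on $(0,T]$, and let $0\le\beta<1$. Then

$$z(t)\le c_0t^{-\beta}+c_1\int_0^t(t-s)^{-\theta}z(s)\,ds\ \text{ for all }t\quad\Longrightarrow\quad z(t)\le Cc_0t^{-\beta},\tag{5}$$

where $C$ depends only on $c_1,\beta,\theta,T$. To see this, let $m=\sup_tt^\beta e^{-\mu t}z(t)$ and $\kappa=(1-\theta)/2$. The bound $e^{-\mu(t-s)}\le(\mu(t-s))^{-\kappa}$ gives $m\le c_0+Cc_1\mu^{-\kappa}m$. Now take $\mu$ large.

**Moments.** We have

$$\sup_{t\le T}\big(\|X_t\|_4+\|G(X_t)\|_4\big)\le C.\tag{6}$$

Indeed, let $\tau=\inf\{t:|X_t|>K\}$. By (4) and the linear growth of $G$, the bounded function $z(t)=\|\mathbf 1_{t\le\tau}X_t\|_4^2$ satisfies the hypothesis of (5) with $\beta=0$, uniformly in $K$. Let $K\to\infty$.

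**The Galerkin system.** For $x\in PH$, let $Z^x$ solve the $N$-dimensional SDE

$$dZ=(AZ+PF(Z))\,dt+PB(Z)\,dW,\qquad Z_0=x.$$

Equivalently, $Z^x_t=S_tx+P\mathcal I_t(G(Z^x))$. Put $u(t,x)=\mathbb E\varphi(Z^x_t)$. By the Markov property, $\mathbb E\varphi(X^N_T)=\mathbb Eu(T,P\xi)$.

Let $(\epsilon_j)$ be an orthonormal basis of $U$. For $x\in H$, define a linear form on $H_{-\theta}$ and a symmetric bilinear form on $HS(U,H_{-\theta/2})$ by

$$a_t(x)f=Du(t,Px)Pf,\qquad b_t(x)(g,\tilde g)=\tfrac12\sum_jD^2u(t,Px)(Pg\epsilon_j,P\tilde g\epsilon_j).$$

We use two textbook facts about finite-dimensional SDEs with $C^3_b$ data [17, Chapter 2, §§7–9]. Both are qualitative statements for fixed $N$.

* **Differentiability.** The map $x\mapsto Z^x_t$ is three times differentiable in every $L^p$, $p<\infty$. Its derivatives are bounded in $L^p$ on $[0,T]$ and solve the formally differentiated equations. The function $u(t,\cdot)$ is $C^3$ and may be differentiated under the expectation.
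* **Kolmogorov's equation.** The function $u$ is $C^{1,2}$ on $[0,T]\times PH$, and

$$\partial_tu(t,x)=Du(t,x)Ax+a_t(x)F(x)+b_t(x)\big(B(x),B(x)\big),\qquad x\in PH.\tag{7}$$

*Remark.* These facts are often stated for $\dim U<\infty$. Their proofs do not need this, and in any case that case suffices here. Replace $B$ by $B\Pi_m$, where the $\Pi_m$ are finite-rank orthogonal projections increasing to the identity of $U$. Our constants are uniform in $m$. By (4) and (5), the mean-square change in $X_T$ is at most $C\sup_t\int_0^t(t-s)^{-\theta}\|B(X_s)(1-\Pi_m)\|_2^2\,ds$. This tends to zero by Hölder's inequality and dominated convergence. The same holds for $X^N_T$, so (2) passes to the limit.

## 3. Two lemmas

The first lemma doubles the rate.

**Lemma 1.** *Suppose that $k:H\to H^*$ satisfies, for all $x,y\in H$,*

$$|k(x)|\le L(1+|x|),\qquad|k(x)-k(y)|\le L(1+|x|)\,|x-y|.\tag{8}$$

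*Then, for $0<h\le t\le T$,*

$$\big|\mathbb E[k(X_t)QX_t]\big|\le CL\big(e^{-\lambda h}+h^{1-\theta}\big).$$

*Proof.* By (1), $X_t=Y+R+M$, where

$$Y=S_hX_{t-h},\qquad R=\int_{t-h}^tS_{t-s}F(X_s)\,ds,\qquad M=\int_{t-h}^tS_{t-s}B(X_s)\,dW_s.$$

By (3), (4) and (6),

$$\|QY\|_4\le Ce^{-\lambda h},\qquad\|R\|_4\le Ch^{1-\theta},\qquad\|M\|_4^2\le Ch^{1-\theta}.$$

Since $Y$ is $\mathcal F_{t-h}$-measurable and $\mathbb E[M\mid\mathcal F_{t-h}]=0$, we have $\mathbb E[k(Y)QM]=0$. Hence

$$\mathbb E[k(X_t)QX_t]=\mathbb E\big[k(X_t)(QY+QR)\big]+\mathbb E\big[(k(X_t)-k(Y))QM\big].$$

By (8) and Hölder's inequality, the absolute value of the right side is at most

$$L\,(1+\|X_t\|_2)\big(\|QY\|_2+\|R\|_2+\|R+M\|_4\|M\|_4\big)\le CL\big(e^{-\lambda h}+h^{1-\theta}\big).\qquad∎$$

The second lemma controls the coefficients to which Lemma 1 will be applied.

**Lemma 2.** *For $0<t\le T$, the maps $x\mapsto a_t(x)$ and $x\mapsto b_t(x)$ are bounded and Lipschitz on $H$ in operator norm. Their bounds and Lipschitz constants are at most $C\lambda^{\theta-\sigma}t^{-\sigma}$.*

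*Proof.* We first show that, for $1\le n\le3$, $x,v_1,\dots,v_n\in PH$, and $\alpha_i\ge0$ with $\sum_i\alpha_i<\frac12$,

$$|D^nu(t,x)(v_1,\dots,v_n)|\le C\prod_{i=1}^nt^{-\alpha_i}|v_i|_{-\alpha_i}.\tag{9}$$

Normalize $|v_i|_{-\alpha_i}=1$ and write $Z=Z^x$. For nonempty $J\subseteq\{1,\dots,n\}$, let $\partial_J$ be the mixed derivative in $x$ along the $v_i$ with $i\in J$, and let $\alpha_J=\sum_{i\in J}\alpha_i$. We claim that

$$\|\partial_JZ_t\|_p\le Ct^{-\alpha_J}\qquad\text{for every }2\le p<\infty,$$

and we prove this by induction on $|J|$. For $\chi=G$ or $\chi=\varphi$, the chain rule gives

$$\partial_J[\chi(Z_t)]=\chi'(Z_t)\,\partial_JZ_t+\sum\chi^{(m)}(Z_t)(\partial_{J_1}Z_t,\dots,\partial_{J_m}Z_t).$$

The sum runs over the partitions of $J$ into $m\ge2$ blocks and is empty if $|J|=1$. By Hölder's inequality and the induction hypothesis,

$$\|\partial_J[\chi(Z_t)]\|_p\le C\big(\|\partial_JZ_t\|_p+t^{-\alpha_J}\big).\tag{10}$$

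The differentiated equation is

$$\partial_JZ_t=\partial_J(S_tx)+P\mathcal I_t\big(\partial_J[G(Z)]\big).$$

Its first term is $S_tv_i$ if $J=\{i\}$ and zero otherwise, so it has norm at most $t^{-\alpha_J}$. By (4) and (10), the bounded function $z(t)=\|\partial_JZ_t\|_p^2$ satisfies

$$z(t)\le2t^{-2\alpha_J}+C\int_0^t(t-s)^{-\theta}\big(z(s)+s^{-2\alpha_J}\big)\,ds.$$

Since $2\alpha_J<1$, we have $\int_0^t(t-s)^{-\theta}s^{-2\alpha_J}ds\le Ct^{-2\alpha_J}$. So (5) proves the claim. Now (10) with $\chi=\varphi$ and $J=\{1,\dots,n\}$ gives (9).

Apply (9) with exponents $(\sigma)$ and $(\sigma,0)$ to obtain the bound and the Lipschitz constant of $a_t$. Apply it with $(\frac\sigma2,\frac\sigma2)$ and $(\frac\sigma2,\frac\sigma2,0)$ for those of $b_t$. By the last inequality in (3),

$$|Pf|_{-\sigma}\le\lambda^{\theta-\sigma}|f|_{-\theta},\qquad|Pg\epsilon_j|_{-\sigma/2}\le\lambda^{(\theta-\sigma)/2}|g\epsilon_j|_{-\theta/2}.$$

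The lemma follows, using Cauchy–Schwarz in the sum over $j$. ∎

## 4. Proof of Theorem B

Applying $P$ to (1) shows that $PX$ is a finite-dimensional Itô process:

$$d(PX_t)=\big(APX_t+PF(X_t)\big)\,dt+PB(X_t)\,dW_t.$$

Apply Itô's formula to $u(T-t,PX_t)$, and use (7) at the point $PX_t$. The terms containing $A$ cancel. The stochastic integral has mean zero, by (6) and because $Du$ is bounded by (9). Since $a_t(Px)=a_t(x)$, $b_t(Px)=b_t(x)$ and $b_t(x)$ is symmetric, we obtain

$$\mathbb E\varphi(PX_T)-\mathbb E\varphi(X^N_T)=\int_0^T\mathbb E\,\psi_{T-t}(X_t)\,dt,$$

where

$$\psi_t(x)=a_t(x)\big(F(x)-F(Px)\big)+b_t(x)\big(B(x)-B(Px),\,B(x)+B(Px)\big).$$

For $\chi\in\{F,B,\varphi\}$, write

$$\chi(x)-\chi(Px)=\bar\chi(x)Qx,\qquad\bar\chi(x)=\int_0^1\chi'(Px+rQx)\,dr.$$

Each $\bar\chi$ is bounded and Lipschitz, uniformly in $N$, because $|P+rQ|\le1$. Thus $\psi_t(x)=k_t(x)Qx$, where

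$$k_t(x)w=a_t(x)\bar F(x)w+b_t(x)\big(\bar B(x)w,\,B(x)+B(Px)\big),\qquad w\in H.$$

This gives the exact error formula

$$\mathbb E\varphi(X_T)-\mathbb E\varphi(X^N_T)=\mathbb E[\bar\varphi(X_T)QX_T]+\int_0^T\mathbb E[k_{T-t}(X_t)QX_t]\,dt.\tag{11}$$

The map $\bar\varphi$ satisfies (8) with $L=C$. In $k_t$, the factors $a_t,b_t,\bar F,\bar B$ are bounded and Lipschitz. The remaining factor $B(x)+B(Px)$ is Lipschitz and has norm at most $C(1+|x|)$. Changing one factor at a time from $x$ to $y$, with this factor last, and using Lemma 2, we see that $k_t$ satisfies (8) with

$$L=C\lambda^{\theta-\sigma}t^{-\sigma}.$$

Apply Lemma 1 to the first term of (11), and to the integrand when $t\ge h$. When $t<h$, use only the first bound in (8) and the moments (6). The absolute value of (11) is then at most

$$C\Big(1+\lambda^{\theta-\sigma}\int_h^T(T-t)^{-\sigma}dt\Big)\big(e^{-\lambda h}+h^{1-\theta}\big)+C\lambda^{\theta-\sigma}\int_0^h(T-t)^{-\sigma}dt.$$

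The first integral is bounded. The second is at most $\int_0^h(h-t)^{-\sigma}dt\le2h^{1-\sigma}\le Ch^{1-\theta}$. Finally, $1\le C\lambda^{\theta-\sigma}$ because $\lambda\ge\lambda_1$. This proves (2), and with it Theorem A. ∎

## 5. Comparison with the original proof

| Step in [7] | Replacement here |
|---|---|
| Mollified data, an auxiliary process and an infinite-dimensional Kolmogorov equation | Finite-dimensional Itô formula for $u(T-t,P_NX_t)$ |
| Mild Itô expansions of the projection, drift and diffusion errors | Lemma 1, which treats all three |
| Bounds on four derivatives of the semigroup, cited from [1] | Bounds on three derivatives, proved in Lemma 2 |
| A strong rate for the mollification and an optimization, to reach $\gamma=\frac12$ | The last inequality in (3) |

Besides saving one derivative, Theorem B gives slightly better rates.

* If $\theta<\frac12$, take $\sigma=\theta$ and $h=\lambda_N^{-1}\log\lambda_N$. For large $\lambda_N$, the error is at most $C(\lambda_N^{-1}\log\lambda_N)^{1-\theta}$.
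* If $\frac12\le\theta<\frac34$, take the same $h$ and $\sigma$ close to $\frac12$. This gives every rate below $\frac32-2\theta$. The corresponding result [7, Corollary 5.4] gives every rate below $3-5\theta$, for $\frac12\le\theta<\frac35$. No sharpness is claimed for $\theta>\frac12$.

As in [7], the coefficients must be Fréchet differentiable on a Hilbert space. The general Nemytskii coefficients of [3, 13] are not covered.
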